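\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{A short proof of the geodesic count on contact Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lerario and Rizzi proved that the number $\hat\nu(p)$ of geodesics from the origin of a contact Carnot group to a generic point $p=(x,z)$ satisfies
\[
C_1\frac{|z|}{\|x\|^2}+R_1\le\hat\nu(p)\le C_2\frac{|z|}{\|x\|^2}+R_2 .
\]
We give a short, self-contained proof, with constants $C_1,C_2$ at least as good as theirs. The lower bound follows from one lemma on sums of inverse squared sines. The same argument bounds the total Betti number of the set of geodesics ending at any point other than the origin.
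\end{abstract}

\maketitle

\section{Introduction}

In Euclidean space, the model for Riemannian geometry at small scales, two points determine a single geodesic. The corresponding models for contact sub-Riemannian geometry behave very differently: the number of geodesics between two points is unbounded, even if the points are close.

\begin{example}[Heisenberg]
In the three-dimensional Heisenberg group, a geodesic from the origin to $(x,z)$, with $x,z\neq0$, is the lift of a circular arc from $0$ to $x$ that sweeps the signed area $z$. The arc may run several times around its circle, and more turns become possible as $|z|/\|x\|^2$ grows. The exact count goes back to Gaveau \cite{Gaveau} and to Beals, Gaveau and Greiner \cite{BGG}.
\end{example}

For other step-two groups, finiteness results are given in \cite{CM,AGL}. The order of growth on all contact Carnot groups was found by Lerario and Rizzi \cite{LR}. The purpose of this note is to simplify the proof of their theorem.

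\subsection{Contact Carnot groups}
In exponential coordinates, a contact Carnot group $G$ is the space $\R^{2n}\times\R$ with the orthonormal horizontal frame
\[
f_i=\frac{\partial}{\partial x_i}-\frac12(Ax)_i\frac{\partial}{\partial z},\qquad i=1,\dots,2n,
\]
where $A$ is an invertible skew-symmetric matrix. Let $\al_1<\dots<\al_k$ be the distinct singular values of $A$, and let $\sigma=\al_1+\dots+\al_k$. The spaces $V_j=\ker(A^2+\al_j^2)$, of dimension $2n_j$, split $\R^{2n}$ orthogonally. From now on $x_j$ denotes the component of $x$ in $V_j$.

A \emph{geodesic} is a non-constant critical point of the energy among horizontal curves $[0,1]\to G$ with fixed endpoints. Let $\Gamma(p)$ be the set of geodesics from the origin to $p$, and let $\hat\nu(p)=\#\Gamma(p)$. We prove the following form of \cite[Thm.~2]{LR} (see Thms.~\ref{t:upper} and~\ref{t:lower}).

\begin{theorem}[The geodesic count]\label{t:main}
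Let $G$ be a contact Carnot group, and set
\begin{equation}\label{e:constants}
C_1=\frac{8}{\pi k\al_k},\qquad C_2=\frac{8\sigma}{\pi\al_1^2},\qquad R_1=-4,\qquad R_2=1+\frac{\sigma}{\pi\al_1}.
\end{equation}
If no component $x_j$ of $p=(x,z)$ vanishes, then
\[
C_1\frac{|z|}{\|x\|^2}+R_1\le\hat\nu(p)\le C_2\frac{|z|}{\|x\|^2}+R_2 .
\]
\end{theorem}

As in \cite{LR}, the constants $C_1,C_2$ are homogeneous of degree $-1$ in the singular values, and $R_1,R_2$ of degree $0$. The leading constants stated there are
\begin{equation}\label{e:LR}
C_1^{\mathrm{LR}}=\frac8\pi\frac{\al_1}{\al_k^2}\sin^2\frac{\pi\delta}{2},\qquad
\frac1\delta=\sum_{j=1}^k\frac{\al_1}{\al_j}\left\lfloor\frac{\al_j}{\al_1}\right\rfloor,\qquad
C_2^{\mathrm{LR}}=\frac{8k}{\pi}\frac{\al_k}{\al_1^2}.
\end{equation}
Clearly $C_2\le C_2^{\mathrm{LR}}$, and we check in Sec.~\ref{s:compare} that $C_1\ge C_1^{\mathrm{LR}}$. So Thm.~\ref{t:main} also holds with the values \eqref{e:LR}.

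\begin{example}[Heisenberg, continuation]
For the standard Heisenberg group of any dimension, $k=1$ and $\al_1=1$. Hence $C_1=C_2=8/\pi$.
\end{example}

\subsection{Critical manifolds}
When some $x_j$ vanishes, $\Gamma(p)$ may contain spheres. We give $\Gamma(p)$ the topology of initial covectors and write $\hat\beta(p)$ for the sum of its Betti numbers. Our proof yields \cite[Thm.~5]{LR} at the same time.

\begin{theorem}[The topological count]\label{t:top}
With the constants \eqref{e:constants}, and the convention $|z|/0=\infty$, every $p=(x,z)\ne(0,0)$ satisfies
\[
C_1\frac{|z|}{\|x\|^2}+R_1\le\hat\beta(p)\le C_2\frac{|z|}{\|x\|^2}+R_2 .
\]
\end{theorem}

For $\hat\beta$, the paper \cite{LR} also records a lower constant that varies with the set of vanishing components and equals $C_1^{\mathrm{LR}}$ at generic points. We make no claim about that refinement, and use the single constant $C_1$ for all $p$.

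\subsection{The method and earlier work}
Counting geodesics amounts to solving one equation $T(s)=4z$, where $T$ is convex between consecutive poles. This reduction is classical \cite{Gaveau,BGG}. We follow \cite{LR} in deriving the upper bound from the number of poles, and in obtaining two geodesics from each low value of $T$. We rederive these steps briefly and use no result of \cite{LR}.

The difficulty is to find the low values, since the poles form $k$ unrelated arithmetic progressions. In \cite{LR} this takes three lemmas. Neighbourhoods of the poles are removed, a measure estimate shows that some points survive, $T$ is bounded at these points, and the size of the neighbourhoods is optimized. We replace all this by Lemma~\ref{l:key}. Its idea is that, over one period of the \emph{highest} frequency $\al_k$, every other frequency can be raised to $\al_k$ at the cost of a phase. The problem becomes periodic, and one contour integral solves it.

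The identity \eqref{e:boole} given by that integral is not new. It is a periodic form of Boole's identity \cite{Boole}, and it also expresses the total mass of a Clark measure of a finite Blaschke product (see \cite{CGPR} for these measures). The resulting periodic inequality was proved for equal weights by Ambrus, Ball and Erd\'elyi \cite{ABE}. For general weights it follows from the much stronger polarization inequality of \cite{GOP}, which builds on the residue method of \cite{MO}. We include a direct proof.

\section{Preliminaries}\label{s:prel}

A horizontal curve starting at the origin is determined by its projection $c:[0,1]\to\R^{2n}$. Its energy is $\frac12\int_0^1\|\dot c\|^2dt$, and its endpoint is
\[
x=c(1),\qquad z=-\frac12\int_0^1\langle Ac,\dot c\rangle\,dt .
\]
Along variations $v$ vanishing at both ends, the differential of $z$ is $v\mapsto\int_0^1\langle v,A\dot c\rangle\,dt$. This functional is nonzero unless $c$ is constant. By the Lagrange multiplier rule, a non-constant $c$ is therefore a geodesic if and only if $\ddot c=-2sA\dot c$ for some $s\in\R$, which is then unique. Equivalently,
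\begin{equation}\label{e:ode}
\dot c=u-2sAc,\qquad u=\dot c(0).
\end{equation}
The initial covector is $(u,2s)$. For $p\neq(0,0)$ we identify $\Gamma(p)$ with a set of pairs $(u,s)$.

On $V_j$ the map $-A/\al_j$ is an orthogonal complex structure, which we write as multiplication by $i$. The scalar product remains the real one. Then $\dot c_j(t)=e^{2i\al_jst}u_j$, and the speed is constantly $\|u\|$. For $s=0$ the endpoint is $(u,0)$. For $s\ne0$, integrating $\dot c_j$ and using $-2sAc=\dot c-u$ gives
\begin{equation}\label{e:end}
x_j=e^{i\al_js}\,\frac{\sin(\al_js)}{\al_js}\,u_j,\qquad
4sz=\int_0^1\langle\dot c-u,\dot c\rangle\,dt=\|u\|^2-\langle u,x\rangle .
\end{equation}

If $s\neq0$ and $u\neq 0$, then $\|x\|<\|u\|$, so $z$ is nonzero and has the sign of $s$. Thus a point with $z=0$ is reached by exactly one geodesic, and both theorems hold for it. Moreover, conjugating the $u_j$ (in any unitary basis) and changing the sign of $s$ conjugates the $x_j$ and changes the sign of $z$. \emph{We may therefore assume from now on that $z>0$ and $s>0$.}

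\section{The fibers of the exponential map}

\subsection{A convex function}
For $\theta>0$ set
\[
\mu(\theta)=\frac{\theta}{\sin^2\theta}-\cot\theta=\frac{\theta-\frac12\sin2\theta}{\sin^2\theta},
\]
with $\mu=+\infty$ at the positive multiples of $\pi$. The last expression shows that $\mu(0^+)=0$, that $\mu$ tends to $+\infty$ at each pole, and that
\begin{equation}\label{e:mu}
\mu(\theta)>0,\qquad \mu(\theta)\ge\theta-\tfrac12 .
\end{equation}
Since $\mu=-(\theta\cot\theta)'$, Euler's partial fraction expansion of the cotangent gives, away from the poles,
\[
\mu''(\theta)=6\sum_{m\ge1}\pi m\left(\frac1{(\theta-\pi m)^4}-\frac1{(\theta+\pi m)^4}\right)>0 .
\]

Fix $p=(x,z)$ and define
\[
T(s)=\sum_{j\,:\,x_j\ne0}\al_j\|x_j\|^2\mu(\al_js)\in[0,+\infty].
\]
If $x\ne0$, the poles of $T$ cut $(0,\infty)$ into bounded open intervals, which we call \emph{gaps}. On each gap $T$ is strictly convex. It tends to $0$ at $s=0$ and to $+\infty$ at every other endpoint. Consequently:
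\begin{itemize}
\item[(a)] the equation $T(s)=4z$ has exactly one solution in the first gap;
\item[(b)] it has at most two solutions in any other gap, and exactly two if $T$ takes a value below $4z$ there.
\end{itemize}

\subsection{Description of the fiber}
Call the index $j$ \emph{resonant} at $s>0$ if $\sin(\al_js)=0$. Let $\Lambda$ be the set of $s>0$ at which some index is resonant. It contains the poles of $T$.

\begin{proposition}[The fiber]\label{p:fiber}
The set $\Gamma(p)$ consists of one point for each solution of $T(s)=4z$, and one odd-dimensional sphere for each $s\in\Lambda$ with $T(s)<4z$.
\end{proposition}

\begin{proof}
Fix $s>0$ and solve \eqref{e:end} for $u$. If $j$ is resonant, the equation for $x_j$ requires $x_j=0$ and leaves $u_j$ free. In particular there is no solution when $T(s)=\infty$. If $j$ is not resonant, then with $\theta=\al_js$ the equation gives $u_j=\theta(\cot\theta-i)x_j$, whence
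\[
\|u_j\|^2-\langle u_j,x_j\rangle=\theta\mu(\theta)\|x_j\|^2 .
\]
When $T(s)<\infty$, the equation for $z$ thus becomes
\[
\sum_{j\text{ resonant}}\|u_j\|^2=s\,\bigl(4z-T(s)\bigr).
\]
Its solution set is a point if $T(s)=4z$, a sphere if $T(s)<4z$ and $s\in\Lambda$, and empty otherwise.
\end{proof}

The values of $s$ that occur form a discrete set, and each sphere has total Betti number $2$. Hence
\begin{equation}\label{e:count}
\hat\beta(p)=\#\{s>0\mid T(s)=4z\}+2\,\#\{s\in\Lambda\mid T(s)<4z\}.
\end{equation}
If no $x_j$ vanishes, then $T=\infty$ on $\Lambda$ and $\hat\nu(p)=\hat\beta(p)$. So Thm.~\ref{t:main} is a special case of Thm.~\ref{t:top}. If $x=0$, then $T\equiv0$ and $\hat\beta(p)=\infty$, as claimed. It remains to estimate \eqref{e:count} for $x\ne0$.

\section{Upper bounds}

\begin{theorem}[The upper bound]\label{t:upper}
If $x\neq0$, then $\hat\beta(p)\le C_2\,z/\|x\|^2+R_2$.
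\end{theorem}

\begin{proof}
By \eqref{e:mu} we have $T(s)\ge\al_1\|x\|^2(\al_1s-\frac12)$. So every $s$ counted in \eqref{e:count} satisfies
\[
s\le L:=\frac{4z}{\al_1^2\|x\|^2}+\frac1{2\al_1}.
\]
Assign each solution of $T=4z$ outside the first gap to the left endpoint of its gap, which is a pole of $T$. Assign each sphere to its own value of $s$, which is not a pole. By (b), each point of $\Lambda\cap(0,L]$ then accounts for at most $2$ in \eqref{e:count}. There are at most $\sum_j\al_jL/\pi$ such points. Together with (a), this gives $\hat\beta(p)\le1+2\sigma L/\pi$, which is the claim.
\end{proof}

\section{Lower bounds}

Let $I_m=\bigl(m\pi/\al_k,(m+1)\pi/\al_k\bigr)$, for integers $m\geq 0$.

\begin{lemma}\label{l:key}
Let $w_1,\dots,w_k>0$ have sum $1$. Every $I_m$ contains a point $s$ where
\[
F(s):=\sum_{j=1}^k\frac{w_j\al_j^2}{\sin^2(\al_js)}\le k\al_k^2 .
\]
\end{lemma}

\begin{proof}
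Rescale so that $\al_k=1$. Then $I=I_m$ has length $\pi$, and the zeros of each $\sin(\al_js)$ are at least $\pi$ apart.

\emph{Raising the frequencies.} Let $s_j$ be the zero of $\sin(\al_js)$ in $I$ if there is one, and the left endpoint of $I$ otherwise. In both cases, any $s\in I$ lies between two consecutive points of $s_j+\pi\Z$ with no zero strictly between them. So the distance from $s$ to the nearest zero is at least $d=\operatorname{dist}(s,s_j+\pi\Z)\in[0,\pi/2]$. By monotonicity and concavity of the sine on $[0,\pi/2]$,
\[
|\sin(\al_js)|\ge\sin(\al_jd)\ge\al_j\sin d=\al_j|\sin(s-s_j)| .
\]
Therefore $F\le-h'$ on $I$, where $h(\zeta)=\sum_jw_j\cot(\zeta-s_j)$.

\emph{The periodic problem.} Since $s_k$ is an endpoint of $I$, the function $h$ has poles at both ends of $I$ and at most $k-1$ poles inside. Between poles $h'<0$, so $h$ has at most $k$ zeros in $I$, all simple. It has no non-real zeros, because $\im\cot\zeta$ and $\im\zeta$ have opposite signs.

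Integrate $1/h$ counterclockwise around the rectangle with base $I$ and $|\im\zeta|\le Y$. The vertical sides cancel by periodicity. As $\im\zeta\to\pm\infty$ we have $h\to\mp i$ uniformly, so each horizontal side contributes $-i\pi$ in the limit $Y\to\infty$. The residue theorem gives
\begin{equation}\label{e:boole}
\sum_{s\in I,\ h(s)=0}\frac1{-h'(s)}=1 .
\end{equation}
One of these at most $k$ terms is at least $1/k$. At the corresponding point, $F(s)\le-h'(s)\le k$.
\end{proof}

\begin{theorem}[The lower bound]\label{t:lower}
If $x\neq0$, the equation $T(s)=4z$ has at least $C_1\,z/\|x\|^2-4$ solutions.
\end{theorem}

\begin{proof}
Discarding the indices with $x_j=0$ changes neither $T$ nor $\|x\|$, and cannot decrease $C_1$. So we may assume that no $x_j$ vanishes. Then $I_0$ is the first gap, and for $m\ge1$ both ends of $I_m$ are poles of $T$.

Take $w_j=\|x_j\|^2/\|x\|^2$, and let $s\in I_m$ be given by Lemma~\ref{l:key}. By the Cauchy--Schwarz inequality,
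\[
\frac{T(s)}{\|x\|^2}=sF(s)-\sum_{j=1}^kw_j\al_j\cot(\al_js)\le sF(s)+\sqrt{F(s)}<\pi k\al_k\left(m+\frac32\right).
\]
Put $y=4z/(\pi k\al_k\|x\|^2)$. Whenever $1\le m\le y-\frac32$ we get $T(s)<4z$, so by (b) the interval $I_m$ contains two solutions. There are at least $y-\frac52$ such $m$. Adding the solution in $I_0$ gives at least $2y-4=C_1z/\|x\|^2-4$ solutions.
\end{proof}

By \eqref{e:count}, this completes the proof of Thms.~\ref{t:main} and~\ref{t:top}.

\begin{remark}
The contour integral serves only to improve the value of $C_1$. The $k$ points $s_j$ leave free a subinterval of $I$ of length at least $\pi/k$, and at its midpoint $-h'\le1/\sin^2(\pi/2k)$. This alone proves both theorems with $C_1=8\sin^2(\pi/2k)/(\pi\al_k)$, which is still $8/\pi$ for the Heisenberg groups.
\end{remark}

\subsection{Comparison of the constants}\label{s:compare}
With $r=\al_k/\al_1$, the inequality $C_1\ge C_1^{\mathrm{LR}}$ reads
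\[
\sin^2\frac{\pi\delta}{2}\le\frac rk .
\]
It is trivial for $k=1$. In the sum defining $1/\delta$, the first term is $1$ and the others lie between $\max\{1/2,1/r\}$ and $1$. Hence
\[
\frac1k\le\delta\le\min\left\{\frac{2}{k+1},\frac{r}{r+k-1}\right\}.
\]
If $k\ge3$, then $\delta\le\frac12$, and convexity of $\sin^2(\pi t/2)$ on $[0,\frac12]$ gives $\sin^2(\pi\delta/2)\le\delta\le r/k$. If $k=2$, then $0\le\delta-\frac12\le\frac{r-1}{4}$, and
\[
\sin^2\frac{\pi\delta}{2}=\frac12+\frac12\sin\left(\pi\delta-\frac\pi2\right)\le\frac12+\frac{\pi(r-1)}8\le\frac r2 .
\]
Finally, $\delta^2\le2r/k^2$ shows that $C_1/C_1^{\mathrm{LR}}\ge2k/\pi^2$. So the improvement grows at least linearly with $k$.

\end{document}
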